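\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amssymb,amsfonts,amsbsy}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\pr}{\mathsf{P}}
\newcommand{\ex}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\texttt{Poly}(\alpha)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bU}{\boldsymbol{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

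\begin{document}
\title{Sharp Asymptotics for Polynomial Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomial voting rule $\pol$ that Tang and Yao proposed for the PoS (Proof of Stake) protocol. They proved that a voter's share is within Wasserstein distance $\cO(t^{-1/(1+\al)})$ of its Beta limit, and that the rescaled voting power converges in distribution. For $\al>0$ we find the exact asymptotic constant for the whole vector of shares, in the $p$-Wasserstein distance for every finite $p$. For $\al=0$, the classical P\'olya urn, we find the constant for $p=2$; it contains an extra term that comes from a lattice. We also find the exact rates and constants for the voting powers, whose joint law converges at only the square root of the rate of the marginals. We then bound the distance for the shares above and below, uniformly in time, in $\al$, in the number of voters and in their initial stakes. This answers a question of Tang and Yao on small voters. Finally, we obtain exact large-deviation asymptotics for the volume of stakes, which prove their conjecture on its tails.
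\end{abstract}
\maketitle

\section{Introduction}

A decentralized system has to decide, round after round, which participant will act on behalf of all. In a PoS (Proof of Stake) blockchain the decision is made by a lottery weighted by stakes, and the winner is paid in new stakes. The weights therefore evolve, and one wants to know where they end up and how long they take to get there. With a constant reward the stakes form a P\'olya urn, and this connection underlies the stability results of \citet{RS21} and \citet{Tang22}.

\citet{TY25} introduced a family of rules, $\pol$ with $\al\ge0$, that slows the lottery down. If voter (or \emph{bidder}) $k$ holds $n_{k,t}$ of the $N_t$ stakes present at time $t$, then $k$ has \emph{share} $\pi_{k,t}=n_{k,t}/N_t$ and wins a stake in the next round with probability $\theta_{k,t}=\pi_{k,t}N_t^{-\al}$, the \emph{voting power}. Their main result (Theorem 6; we use the numbering of the arXiv version) says that the shares converge almost surely to a Dirichlet vector $\bZ=(Z_1,\dots,Z_K)$, and that for each $k$,
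\begin{equation}\label{eq:TY}
d_W(\pi_{k,t},Z_k)=\cO\big(t^{-\frac1{1+\al}}\big),\qquad ((1+\al)t)^{\frac{\al}{1+\al}}\,\theta_{k,t}\stackrel{d}{\longrightarrow}Z_k ,
\end{equation}
where $d_W$ is the $1$-Wasserstein distance. They remark that the first bound has the right order; no rate is given for the second limit. They also leave two problems open.
\begin{itemize}[itemsep=3pt]
\item Their Theorem 3 gives exponential tail bounds for $N_t/t^{1/(1+\al)}$ only outside an interval around the limit $(1+\al)^{1/(1+\al)}$. They conjecture that such bounds hold at every level other than the limit.
\item For a bidder with boundedly many of the $N=N_0$ initial stakes, their Proposition 7 approximates $\pi_{k,t}/\pi_{k,0}$ by a Gamma law with error $\cO(N^3t^{-1/(1+\al)}+N^{-1/2})$. They ask whether $N^3$ is tight.
\end{itemize}

More is known for the urn itself ($\al=0$). \citet{GR13} obtained the order $1/t$ in $d_W$ for two colors, and \citet{MPS16} gave other explicit bounds that extend to more general exchangeable sequences. The closest result to ours is that of \citet{J20}: for any number of colors and any positive real initial weights, the $p$-Wasserstein distance $W_p$ to the Dirichlet limit is $\Theta(1/t)$ for all $p\in[1,\infty]$, with unspecified constants that depend on the initial composition. To our knowledge the exact constant has not been found, even for two colors. The analogous constants in the one-dimensional central limit theorem are due to \citet{Ess58} and \citet{Rio11}; see \citet{Bonis24} for multivariate bounds.

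Our findings are stated in terms of the deterministic volume
\begin{equation}\label{eq:tau}
\tau=\tau_t:=\big(N^{1+\al}+(1+\al)t\big)^{\frac1{1+\al}} .
\end{equation}
Write $\bn_t,\bpi_t,\bth_t$ for the vectors of stakes, shares and voting powers. The main result (Theorem \ref{thm:main}) turns both parts of \eqref{eq:TY} into asymptotic equalities. For the shares,
\begin{align*}
\tau\,W_p(\bpi_t,\bZ)&\longrightarrow\tfrac12\|N\bZ-\bn_0\|_p &&(\al>0,\ 1\le p<\infty),\\
\tau^2\,W_2^2(\bpi_t,\bZ)&\longrightarrow\tfrac14\|N\bZ-\bn_0\|_2^2+\frac{(K-1)(K+2)}{12K} &&(\al=0).
\end{align*}
So the constant is the same for all $\al>0$, and it jumps at $\al=0$. For $\al>0$, the rescaled voting power of one bidder converges in $d_W$ at rate exactly $\tau^{-1}$, whereas the vector of voting powers converges at rate exactly $\tau^{-1/2}$. We compute both constants.

In applications $N$ and $K$ are large, so the dependence on them matters. We prove (Theorem \ref{thm:unif}) that at all times
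\[
W_p(\bpi_t,\bZ)\asymp \tau^{-1}\sqrt{N\big(1-\textstyle\sum_k\pi_{k,0}^2\big)},
\]
with constants that depend on $p$ alone. It follows that the error in the Gamma approximation has exact order $N/\tau+1/N$ (Proposition \ref{prop:small}), which settles the second problem. The first is settled by Theorem \ref{thm:LD}, which gives the tail probabilities of $N_t$ up to a factor $1+o(1)$.

The key to the results on shares is an exact coupling in which the urn is a rounding of its own limit. The rounding error has a systematic part, which is a contraction toward the initial shares, and a centered part. We show that the centered part costs nothing to first order, apart from the cost of reaching a lattice. When $\al>0$ the mesh of that lattice is random, and this last cost disappears as well.

Section \ref{sc2} treats the volume, the coupling and the exact constants. Section \ref{sc3} contains the uniform bounds and their application to small bidders. Section \ref{sc4} concludes, and the Appendix proves two analytic lemmas.

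\section{Long-Time Behavior of the $\pol$ Model}\label{sc2}

We use the following notation.
\begin{itemize}[itemsep=3pt]
\item $\mathbb N_+$ is the set of positive integers, $|\cdot|$ is the Euclidean norm, and $\|X\|_p=(\ex|X|^p)^{1/p}$.
\item For $1\le p<\infty$, $W_p(X,X')$ is the infimum of $\|X-X'\|_p$ over all couplings of the two laws, and $d_W=W_1$. On the line the monotone coupling is optimal for every $p$, and $d_W$ is the $L^1$ distance between the distribution functions.
\item $x\sim y$ means $x/y\to1$, and $x\asymp y$ means that $x/y$ lies between two positive constants. The letters $c,C$ denote positive constants, not necessarily the same at each occurrence.
\item $\cN$ is standard normal and $U_0$ is uniform on $[-\frac12,\frac12]$. Both are independent of all other variables.
\end{itemize}

There are $K\ge2$ bidders. Stakes come in whole units, so $\bn_0\in\mathbb N_+^K$, and $N=\sum_kn_{k,0}$. In each round at most one stake is issued; given the past up to time $t$, it goes to bidder $k$ with probability $\theta_{k,t}=n_{k,t}/N_t^{1+\al}$. The shares form a martingale whose limit $\bpi_\infty$ has law $\Dir(\bn_0)$ \citep[Theorem 6]{TY25}, and $\bZ$ always denotes a vector with this law. When one bidder $k$ is considered we put
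\[
a=n_{k,0},\qquad b=N-a,
\]
so that $Z_k$ has law $\Beta(a,b)$. Merging bidders gives another $\pol$ model. A statement about one bidder therefore reduces to $K=2$, and it applies equally to a coalition.

Let $(\bY_m,\ m\ge N)$ be the P\'olya urn started from $\bn_0$ and indexed by its number of balls. By \citet[Proposition 1]{TY25} we may take $\bn_t=\bY_{N_t}$, where the volume is independent of the urn and
\begin{equation}\label{eq:hit}
\{N_t\ge m\}=\{T_m\le t\},\qquad T_m=\sum_{j=N}^{m-1}G_j .
\end{equation}
Here the $G_j$ are independent and geometric on $\mathbb N_+$, with success probabilities $j^{-\al}$. We recall the classical formulas
\begin{equation}\label{eq:urn}
\pr(\bY_m=y)=\frac{\prod_k\binom{y_k-1}{n_{k,0}-1}}{\binom{m-1}{N-1}},\qquad
\var\Big(\frac{Y_{k,m}}m\Big)=\Big(1-\frac Nm\Big)\var (Z_k),
\end{equation}
where $y\in\mathbb N_+^K$ has sum $m$, and $\var(Z_k)=ab/(N^2(N+1))$.

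\subsection{Deviations of the volume $(N_t,\ t\ge0)$}

Put $h(x)=x\log x-x+1$ and $\lambda_*=(1+\al)^{1/(1+\al)}$. For $\al,\lambda>0$ and $s<\lambda^{-\al}$, let
\[
\Lambda_\lambda(s)=-\int_0^\lambda\log(1-sy^\al)\,dy .
\]
The derivative $\Lambda_\lambda'$ increases strictly from $0$ to $\infty$, so $\Lambda'_\lambda(s)=1$ has a unique root $s_\lambda$. Since $\Lambda'_\lambda(0)=(\lambda/\lambda_*)^{1+\al}$, this root has the sign of $\lambda_*-\lambda$. Define the rate function and its finite-time version by
\begin{align*}
I(\lambda)&=\max_{s<\lambda^{-\al}}\{s-\Lambda_\lambda(s)\}=s_\lambda-\Lambda_\lambda(s_\lambda),\\
\mathcal I_t(m)&=\sup_{z<m^{-\al}}\Big\{-t\log(1-z)+\int_0^m\log(1-zy^\al)\,dy\Big\}.
\end{align*}

\begin{theorem}[Exact large deviations for $N_t$]\label{thm:LD}
The volume has the following tails.
\begin{itemize}
\item[(i)] For all $\al\ge0$, $N\ge2$, $t\ge0$ and $m\in\mathbb N_+$,
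\[
\pr(N_t<m)\le e^{-\tau h(m/\tau)}\ \text{ if } m\le\tau,\qquad
\pr(N_t>m)\le e^{-\tau h(m/\tau)}\ \text{ if } m\ge\tau .
\]
\item[(ii)] Fix $\al>0$ and $N$, and put $r=t^{1/(1+\al)}$. Let $m=m(t)$ be integers with $m/r\to\lambda\in(0,\infty)\setminus\{\lambda_*\}$. Let $E_t=\{N_t<m\}$ if $\lambda<\lambda_*$, and $E_t=\{N_t\ge m\}$ if $\lambda>\lambda_*$. Then, as $t\to\infty$,
\begin{equation}\label{eq:sharpLD}
\pr(E_t)\sim\frac1{|s_\lambda|}\sqrt{\frac{1-s_\lambda\lambda^\al}{2\pi r\,\Lambda_\lambda''(s_\lambda)}}\;e^{-\mathcal I_t(m)}
\qquad\text{and}\qquad \frac{\mathcal I_t(m)}r\longrightarrow I(\lambda)>0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $s<j^{-\al}$ we have $\ex e^{sG_j}=(1-j^\al(1-e^{-s}))^{-1}\le(1-sj^\al)^{-1}$. Note that $t=\int_N^\tau y^\al dy$. Put $w=1-m/\tau$ and $\chi(x)=-\log(1-x)-x$. The function $\chi$ is nonnegative, decreasing on $(-\infty,0]$ and increasing on $[0,1)$.

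The first bound is trivial for $m\le N$. For $N<m\le\tau$, apply Markov's inequality with $s=wm^{-\al}\ge0$ and compare the resulting sum with an integral:
\[
\log\pr(T_m>t)\le\int_N^m\chi(sy^\al)\,dy-\int_m^\tau sy^\al dy\le m\chi(w)-(\tau-m)w=-\tau h(m/\tau).
\]
For $m\ge\tau$, take $s=w\tau^{-\al}\le0$ instead:
\begin{align*}
\log\pr(T_{m+1}\le t)&\le\int_N^\tau\chi(sy^\al)\,dy-\int_\tau^m\log(1-sy^\al)\,dy\\
&\le\tau\chi(w)-(m-\tau)\log(1-w)=-\tau h(m/\tau).
\end{align*}

(ii) We have $I(\lambda)>0$ because $s-\Lambda_\lambda(s)$ is strictly concave, vanishes at $0$, and is maximal at $s_\lambda\ne0$.

Put $\eps=r^{-\al}$, $\ell=m/r$ and $z=\eps s$. Then $\mathcal I_t(m)/r$ is the supremum over $s<\ell^{-\al}$ of $-\eps^{-1}\log(1-\eps s)-\Lambda_\ell(s)$, whose derivative has the sign of $1-(1-\eps s)\Lambda'_\ell(s)$. For $s\le0$ we have $0\le-s\Lambda'_\ell(s)\le\ell$, and for $s>0$ we have $\eps s\le m^{-\al}$. Hence for large $t$ the supremum is attained at a point $s(t)$ that solves
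\begin{equation}\label{eq:saddle}
(1-\eps s)\Lambda'_\ell(s)=1,
\end{equation}
and $\Lambda_\ell'(s(t))\to1$. By strict monotonicity $s(t)\to s_\lambda$, so $\mathcal I_t(m)/r\to I(\lambda)$.

Now fix $z=\eps s(t)$. For $0\le y\le m$, the quantity $1-zy^\al$ stays between two positive constants. Under a new measure $\widetilde\pr$, let the $G_j$, $N\le j<m$, be independent and geometric with success probabilities $(j^{-\al}-z)/(1-z)$. Then
\begin{equation}\label{eq:tilt}
\pr(T_m=n)=\widetilde\pr(T_m=n)\,(1-z)^n\prod_{j=N}^{m-1}(1-zj^\al)^{-1}.
\end{equation}
The function $F(y)=\log(1-zy^\al)$ is uniformly $o(1)$ on $[0,N]$, and $\int_N^m|F''|\le C\eps\int_N^my^{\al-2}dy=o(1)$. The trapezoid rule gives $\sum_{j=N}^{m-1}F(j)=\int_0^mF-\frac12F(m)+o(1)$. Therefore
\begin{equation}\label{eq:prod}
(1-z)^t\prod_{j=N}^{m-1}(1-zj^\al)^{-1}\sim\sqrt{1-s_\lambda\lambda^\al}\;e^{-\mathcal I_t(m)}.
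\end{equation}

Under $\widetilde\pr$, the mean of $G_j$ is $(1-z)j^\al/(1-zj^\al)=\cO(r^\al)$, which is increasing in $j$. By \eqref{eq:saddle}, $T_m$ has mean $t+\cO(r^\al)$. Its variance is $\sigma^2\sim r^{1+2\al}\Lambda''_\lambda(s_\lambda)$. The third moments of the $G_j$ are $\cO(r^{3\al})$, so Lyapunov's theorem gives $(T_m-t)/\sigma\stackrel d\to\cN$.

The characteristic function of a geometric variable with variance $v_j$ has squared modulus $(1+2v_j(1-\cos\omega))^{-1}$. For large $t$ all $v_j\le\sigma^2/4$. Thus for $|\omega|\le\pi\sigma$,
\[
\big|\widetilde\ex e^{i\omega T_m/\sigma}\big|^{-2}\ge\prod_j\Big(1+\frac{4v_j}{\sigma^2}\,\frac{\omega^2}{\pi^2}\Big)\ge\Big(1+\frac{\omega^2}{\pi^2}\Big)^4,
\]
because $1+\beta x\ge(1+x)^\beta$ for $\beta\in[0,1]$ and $x\ge0$. Fourier inversion and dominated convergence now yield
\[
\sup_n\Big|\sqrt{2\pi}\,\sigma\,\widetilde\pr(T_m=n)-e^{-(n-t)^2/(2\sigma^2)}\Big|\longrightarrow0 .
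\]
Sum \eqref{eq:tilt} over $n>t$ if $\lambda<\lambda_*$ (then $z>0$), and over $n\le t$ if $\lambda>\lambda_*$ (then $z<0$). In both cases the weights $(1-z)^{n-t}$ have total $(1-z)/|z|\sim r^\al/|s_\lambda|$, and they decay geometrically on the scale $r^\al=o(\sigma)$. So the weighted sum of the probabilities $\widetilde\pr(T_m=n)$ is asymptotic to $r^\al/(|s_\lambda|\sqrt{2\pi}\,\sigma)$. Together with \eqref{eq:hit} and \eqref{eq:prod}, this proves \eqref{eq:sharpLD}.
\end{proof}

The theorem proves the conjecture in \citet[\S5.1]{TY25}. It also improves their exponent wherever their bound applies. Indeed, for $s=\lambda^{-\al}-\lambda$ we have $1-sy^\al>\lambda y^\al$ on $(0,\lambda)$, and hence
\[
I(\lambda)>(1+\al)(\lambda\log\lambda-\lambda)+\lambda^{-\al},
\]
where the right side is their exponent $f_\al(\lambda)$. The methods of this subsection are classical. Part (i) uses the bound on $\ex e^{sG_j}$ from \citet{J18}, whose general inequalities, applied to \eqref{eq:hit}, would already give the conjecture with a smaller exponent. Part (ii) follows the tilting method of \citet{BR60}.

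The volume enters the voting powers through
\[
R_t=(\tau/N_t)^\al,\qquad\text{since}\qquad\tau^\al\bth_t=R_t\bpi_t .
\]
We set $\kappa=\al/\sqrt{1+2\al}$.

\begin{corollary}\label{cor:vol}
The volume satisfies the following.
\begin{itemize}
\item[(i)] Almost surely $N_t/\tau\to1$. For each $q\ge1$ there is $C_q$, depending only on $q$, such that $\|N_t-\tau\|_q\le C_q\sqrt\tau$ and $\|N_t^{-1}\|_q\le C_q/\tau$. In particular $\|N_t^{-1}-\tau^{-1}\|_q=\cO(\tau^{-3/2})$.
\item[(ii)] Fix $\al>0$ and $N$. Then $(N_t-\tau)/\sqrt\tau\stackrel d\to\cN/\sqrt{1+2\al}$ and $\sqrt\tau(R_t-1)\stackrel d\to\kappa\cN$, with convergence of all moments. Moreover, $\ex R_t=1+o(1/\tau)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Since $h(1+x)\ge\frac14\min(x^2,|x|)$, Theorem \ref{thm:LD} (i) gives
\[
\pr(|N_t-\tau|>x+1)\le2\exp\big(-\tfrac14\min(x^2/\tau,x)\big),\qquad x\ge0 .
\]
The claims follow from the Borel--Cantelli lemma, from integrating this bound, and from the inequality $\ex(\tau/N_t)^q\le2^q+\tau^q\,\pr(N_t<\tau/2)$.

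(ii) Let $Q(m)=\ex T_m=\sum_{j=N}^{m-1}j^\al$. The trapezoid rule gives
\begin{equation}\label{eq:Q}
Q(m)=\frac{m^{1+\al}}{1+\al}-\frac{m^\al}2+o(m^\al).
\end{equation}
Also $\var(T_m)\sim m^{1+2\al}/(1+2\al)$, and $T_m$ is asymptotically normal by Lyapunov's theorem. For $m=\lceil\tau+x\sqrt\tau\rceil$ we have $t-Q(m)=(-x+o(1))\tau^{\al+1/2}$, so \eqref{eq:hit} gives the first limit. The delta method gives the second. Put $D=N_t/\tau-1$. The moments converge by (i) and the bound $|R_t-1|\le\al|D|\max(1,(\tau/N_t)^{1+\al})$.

For any real $\beta$, Taylor's formula, with the third-order remainder controlled by (i), gives
\begin{equation}\label{eq:beta}
\ex(1+D)^\beta=1+\beta\,\ex D+\frac{\beta(\beta-1)}{2(1+2\al)\tau}+o(1/\tau).
\end{equation}
The process $Q(N_t)-t$ is a martingale started at $0$. Hence \eqref{eq:Q} implies $\ex(1+D)^{1+\al}=1+\frac{1+\al}{2\tau}+o(1/\tau)$. Comparison with \eqref{eq:beta} shows that $\tau\,\ex D\to\frac{1+\al}{2(1+2\al)}$. For $\beta=-\al$, the two terms of order $1/\tau$ in \eqref{eq:beta} then cancel.
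\end{proof}

\subsection{The urn as a rounding of its limit}

Give each of the $N$ initial stakes its own color, and let $A:\mathbb R^N\to\mathbb R^K$ add up the coordinates that belong to each bidder. By \eqref{eq:urn}, the $N$-color urn with $m$ balls is uniform on $\mathcal C_m=\{y\in\mathbb N_+^N:\sum_iy_i=m\}$. The map $A$ sends this law to that of $\bY_m$. It sends the uniform law on the standard simplex of $\mathbb R^N$ to $\Dir(\bn_0)$.

\begin{lemma}[Exact coupling]\label{lem:couple}
Let $m\ge N$ and let $y$ be uniform on $\mathcal C_m$. Given $y$, let $J=i$ with probability $y_i/m$. Let $V$ be independent of $(y,J)$, with density on $[0,1]^{N-1}$ proportional to $(m-\sum_jv_j)^{-N}$. Form $u\in[0,1]^N$ by inserting a zero into $V$ at position $J$, and put $S=\sum_iu_i$. Then
\[
\xi=\frac{y-u}{m-S}
\]
is uniform on the standard simplex of $\mathbb R^N$.
\end{lemma}

\begin{proof}
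For $y\in\mathcal C_m$ and $i\le N$, consider the face
\[
F_{y,i}=\{x:\ x_i=y_i,\ \ y_j-1<x_j<y_j\text{ for }j\ne i\}.
\]
Take a point $\xi$ of the open simplex with $\xi_i/\xi_j$ irrational for all $i\neq j$. The function $c\mapsto\sum_i\lceil c\xi_i\rceil$ equals $N$ for small $c>0$, and it jumps by one immediately after each $c$ at which a coordinate of $c\xi$ is an integer. At exactly one such $c$ it takes the value $m$. So the ray through $\xi$ meets the union of the faces exactly once. Hence $x\mapsto x/\sum_jx_j$ maps this union bijectively onto the simplex, up to null sets.

On $F_{y,i}$ use the coordinates $j\ne i$, and write $c=\sum_jx_j$ and $\xi=x/c$. The Jacobian matrix of the map is $c^{-1}(\delta_{jl}-\xi_j)_{j,l\ne i}$, with determinant $c^{-(N-1)}\xi_i=y_ic^{-N}$. By construction, the density of $y-u$ on $F_{y,i}$ is $y_ic^{-N}$ times a constant that does not depend on the face. Thus $\xi$ has a constant density.
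\end{proof}

In the language of elections, $y$ is the apportionment of $m$ seats to the vote shares $\xi$ by Adams's divisor method. \citet{DS04} computed the volumes of the cells of divisor methods, and we claim no novelty for the fact that they are equal here. What we need is the law of the residual $u$. Its form is an exact counterpart of the limit law for rounding errors in \citet{J14}.

To couple the model at a fixed time $t$, first draw $N_t$, and then apply the lemma with $m=N_t$. Set $\bpi_t=Ay/N_t$ and $\bZ=A\xi$. The pair $(N_t,\bpi_t)$ has the right law, $\bZ$ is independent of $N_t$, and
\begin{equation}\label{eq:couple}
\bZ-\bpi_t=\frac{\Delta}{N_t},\qquad \Delta=S\bZ-Au,\qquad|\Delta|\le2N .
\end{equation}

We need two analytic facts, both proved in the Appendix. Let $H$ and $H_1$ be the hyperplanes of $\mathbb R^K$ on which the coordinates sum to $0$ and to $1$. Densities on them are taken with respect to $dx_1\cdots dx_{K-1}$.

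\begin{lemma}[Centered perturbations]\label{lem:avg}
Let $(\zeta_t,\eta_t)$ converge in total variation to $(\zeta,\eta)$ on $H_1\times H$. Suppose that $\zeta_t$ and $\zeta$ have densities, that $\sup_t\|\eta_t\|_q<\infty$ for all finite $q$, and that $\ex(\eta\,|\,\zeta)=0$. If $\eps_t\downarrow0$, then $W_p(\zeta_t+\eps_t\eta_t,\zeta_t)=o(\eps_t)$ for every $p\in[1,\infty)$.
\end{lemma}

\begin{lemma}[Random mesh]\label{lem:mesh}
Let $\varphi$ be a bounded measurable function on a Euclidean space, periodic with respect to a lattice of full rank, and with average $\bar\varphi$. Let $M_t>0$ be random variables such that $(M_t-\tau)/\sqrt\tau$ has a nondegenerate normal limit in distribution. Then $\int|g(x)|\,|\ex\varphi(M_tx)-\bar\varphi|\,dx\to0$ for every integrable $g$.
\end{lemma}

Let $\mathbb L=\mathbb Z^K\cap H$, and let $\mathcal V$ be its Voronoi cell, that is, the set of points of $H$ that are at least as close to $0$ as to any other point of $\mathbb L$. It is convex and symmetric and has volume $1$. Let $\bU$ be uniform on $\mathcal V$ and independent of everything else. Its coordinates lie in $[-1,1]$, and for $K=2$ it has the law of $(U_0,-U_0)$. Since $\mathbb L$ is the root lattice $A_{K-1}$, we have \citep[Chapter 21]{CS99}
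\begin{equation}\label{eq:CS}
\ex|\bU|^2=\frac{K-1}{12}+\frac{K-1}{6K}=\frac{(K-1)(K+2)}{12K}.
\end{equation}
Finally, for real $m\ge N$, define the contracted limit
\[
\bZ^{(m)}=\bZ-\frac{v(\bZ)}m=\bpi_0+\Big(1-\frac N{2m}\Big)(\bZ-\bpi_0),\qquad\text{where } v(x)=\frac{Nx-\bn_0}2 .
\]

\begin{proposition}[First-order correction]\label{prop:corr}
Fix $\al\ge0$, $\bn_0$ and $p\in[1,\infty)$. Let $\delta=1$ if $\al=0$, and let $\delta\in(0,1]$ be arbitrary if $\al>0$. Then
\[
W_p\big(\bpi_t+\delta\bU/N_t,\ \bZ^{(\tau)}\big)=o(1/\tau)\qquad\text{as }t\to\infty .
\]
\end{proposition}

\begin{proof}
Put $\zeta_t=\bpi_t+\delta\bU/N_t$, which lies in the simplex.

\emph{Step 1: $\zeta_t\to\bZ$ in total variation.} Let $f$ be the density of $\bZ$. The density of $(\bY_m+\bU)/m$ is $f_m(x)=m^{K-1}\pr(\bY_m=[mx])$, where $[mx]$ is the nearest integer vector with sum $m$. By \eqref{eq:urn}, $f_m\to f$ almost everywhere, and hence in $L^1$ by Scheff\'e's lemma. This settles the case $\al=0$.

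For $\al>0$, let $\varphi=\delta^{1-K}1_{\mathbb L+\delta\mathcal V}$, which has average $1$, and let $e_K=(0,\dots,0,1)$. The density of $\zeta_t$ is $\ex[f_{N_t}(x)\varphi(N_t(x-e_K))]$. Its $L^1$ distance from $f$ is at most
\[
\delta^{1-K}\,\ex\|f_{N_t}-f\|_{L^1}+\int f(x)\,\big|\ex\varphi(N_t(x-e_K))-1\big|\,dx .
\]
This tends to $0$ by Corollary \ref{cor:vol} and Lemma \ref{lem:mesh}.

\emph{Step 2: the mean of the rounding error.} We work in the coupling \eqref{eq:couple}. Given $(N_t,\bpi_t,\bU)$, the variables $J$ and $V$ are independent. By symmetry among the colors of one bidder, $J$ equals a given color of bidder $k$ with conditional probability
\[
\pi_{k,t}/n_{k,0}=\zeta_{k,t}/n_{k,0}+\cO(1/N_t).
\]
The conditional law of $V$ is within $\cO(1/N_t)$ of the uniform law in total variation. By Step 1, $(\zeta_t,J,V)$ therefore converges in total variation to a triple $(\zeta,J^*,V^*)$ of the following kind. The vector $\zeta$ has law $\Dir(\bn_0)$; given $\zeta$, each color of bidder $k$ is chosen as $J^*$ with probability $\zeta_k/n_{k,0}$; and $V^*$ is uniform and independent of both. Define $u^*$ and $S^*$ from $(J^*,V^*)$ as before, and put
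\[
\eta_t=S\zeta_t-Au-v(\zeta_t),\qquad\eta=S^*\zeta-Au^*-v(\zeta).
\]
These vectors lie in $H$ and are uniformly bounded, and $(\zeta_t,\eta_t)\to(\zeta,\eta)$ in total variation. Moreover,
\[
\ex(\eta\,|\,\zeta)=\frac{N-1}2\,\zeta-\frac{\bn_0-\zeta}2-v(\zeta)=0 .
\]
Lemma \ref{lem:avg} gives $W_p(\zeta_t+\eta_t/\tau,\zeta_t)=o(1/\tau)$. The same lemma, applied to the pairs $(\bZ^{(\tau)},\delta\bU)$, gives $W_p(\bZ^{(\tau)}+\delta\bU/\tau,\bZ^{(\tau)})=o(1/\tau)$.

\emph{Step 3: comparison.} By \eqref{eq:couple}, $\bZ-\zeta_t=(\Delta-\delta\bU)/N_t$. Hence
\[
\Big(\bZ^{(\tau)}+\frac{\delta\bU}\tau\Big)-\Big(\zeta_t+\frac{\eta_t}\tau\Big)
=(\Delta-\delta\bU)\Big(\frac1{N_t}-\frac1\tau\Big)+\frac{S-N/2}{\tau}\,(\bZ-\zeta_t).
\]
The right side is $\cO(\tau^{-3/2})$ in $L^p$, by Corollary \ref{cor:vol} (i). The triangle inequality completes the proof.
\end{proof}

\subsection{Exact constants for shares and voting powers}

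We can now state the main result. Below, $B(a,b)$ is the Beta function.

\begin{theorem}[Long-time behavior, with exact constants]\label{thm:main}
Fix $\al$, $\bn_0$, $p\in[1,\infty)$ and a bidder $k$, and let $t\to\infty$.
\begin{itemize}[itemsep=3pt]
\item[(i)] Shares, $\al>0$: we have $W_p(\bpi_t,\bZ^{(\tau)})=o(1/\tau)$, and
\begin{equation}\label{eq:main1}
\tau\,W_p(\bpi_t,\bZ)\longrightarrow\tfrac12\|N\bZ-\bn_0\|_p,\qquad
\tau\,d_W(\pi_{k,t},Z_k)\longrightarrow\frac{a^ab^b}{N^NB(a,b)} .
\end{equation}
\item[(ii)] Shares, $\al=0$: we have
\begin{align}
\tau^2\,W_2^2(\bpi_t,\bZ)&\longrightarrow\frac{N^2-|\bn_0|^2}{4(N+1)}+\frac{(K-1)(K+2)}{12K},\label{eq:main2}\\
\tau\,W_p(\pi_{k,t},Z_k)&\longrightarrow\big\|\tfrac12(NZ_k-a)+U_0\big\|_p .\label{eq:main3}
\end{align}
\item[(iii)] All voting powers, $\al>0$: almost surely $\tau^\al\bth_t\to\bpi_\infty$, and
\begin{equation}\label{eq:main4}
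\sqrt\tau\,W_p(\tau^\al\bth_t,\bZ)\longrightarrow\frac{\kappa\,\|\cN\|_p}{\sqrt K}.
\end{equation}
\item[(iv)] One voting power, $\al>0$: we have
\begin{equation}\label{eq:main5}
\tau\,d_W(\tau^\al\theta_{k,t},Z_k)\longrightarrow
\frac12\,\ex\Big|NZ_k-a+\kappa^2\,\frac{Z_k(a+1-NZ_k)}{1-Z_k}\Big|+\frac{\kappa^2a}2\,1_{\{b=1\}},
\end{equation}
and the limit is finite and positive.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Proposition \ref{prop:corr} and Corollary \ref{cor:vol} (i) give $\limsup\tau W_p(\bpi_t,\bZ^{(\tau)})\le\delta\|\bU\|_p$ for every $\delta\in(0,1]$. This proves the first claim. Next,
\[
W_p(\bZ^{(\tau)},\bZ)=\frac N{2\tau}\|\bZ-\bpi_0\|_p .
\]
Indeed, the defining coupling has this cost, and any coupling costs at least $\|\bZ-\bpi_0\|_p-\|\bZ^{(\tau)}-\bpi_0\|_p$, which is the same number. The first limit in \eqref{eq:main1} follows. With $K=2$ and $p=1$ it shows that the second limit is $\frac12\ex|NZ_k-a|$. This is evaluated by noting that $x^a(1-x)^b$ has derivative $(a-Nx)x^{a-1}(1-x)^{b-1}$.

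\smallskip
(ii) Here $N_t=\tau$. Put $\rho=1-N/(2\tau)$, $X=\bZ-\bpi_0$ and $P=\bpi_t-\bpi_0$. In any coupling,
\[
\rho|X-P|^2=|\rho X-P|^2+(1-\rho)\big(\rho|X|^2-|P|^2\big).
\]
By \eqref{eq:urn}, $\ex|P|^2=(2\rho-1)\ex|X|^2$. Taking expectations and minimizing over couplings, we get the identity
\begin{equation}\label{eq:pyth}
\rho\,W_2^2(\bpi_t,\bZ)=W_2^2(\bpi_t,\bZ^{(\tau)})+\frac{\ex|N\bZ-\bn_0|^2}{4\tau^2}.
\end{equation}
By the definition of $\mathcal V$, the point $\bpi_t$ is a nearest point to $\bpi_t+\bU/\tau$ in the support of the law of $\bpi_t$. Hence $W_2(\bpi_t,\bpi_t+\bU/\tau)=\|\bU\|_2/\tau$, and Proposition \ref{prop:corr} gives $\tau W_2(\bpi_t,\bZ^{(\tau)})\to\|\bU\|_2$. Since $\ex|N\bZ-\bn_0|^2=(N^2-|\bn_0|^2)/(N+1)$, the limit \eqref{eq:main2} follows from \eqref{eq:CS} and \eqref{eq:pyth}.

For \eqref{eq:main3}, merge the other bidders and put $\zeta=\pi_{k,t}+U_0/\tau$. This variable has a continuous law, so we can realize $Z_k$ as a nondecreasing function of $\zeta$. Then $\pi_{k,t}$, $Z_k$ and $Z_k^{(\tau)}$ are all nondecreasing functions of $\zeta$, and any two of the four variables are optimally coupled. Proposition \ref{prop:corr} gives $\|\zeta-Z_k^{(\tau)}\|_p=o(1/\tau)$. Thus, in $L^p$,
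\[
\tau(Z_k-\pi_{k,t})=\tfrac12(NZ_k-a)+U_0+o(1)=\tfrac12(N\pi_{k,t}-a)+U_0+o(1).
\]
Since $U_0$ is independent of $\pi_{k,t}$ and $\pi_{k,t}\stackrel d\to Z_k$, we obtain \eqref{eq:main3}.

\smallskip
(iii) The almost sure limit follows from $\tau^\al\bth_t=R_t\bpi_t$ and Corollary \ref{cor:vol} (i). The distance from $R_t\bpi_t$ to $H_1$ is $|R_t-1|/\sqrt K$, and $\bZ\in H_1$. So Corollary \ref{cor:vol} (ii) gives the lower bound in \eqref{eq:main4}.

For the upper bound, \eqref{eq:couple} gives $\|R_t\bpi_t-R_t\bZ\|_p=\cO(1/\tau)$, with $\bZ$ independent of $R_t$. Put $\eps=\kappa/\sqrt\tau$. By Corollary \ref{cor:vol} (ii), $W_p(R_t,1+\eps\cN)=o(\eps)$, and so $W_p(R_t\bZ,(1+\eps\cN)\bZ)=o(\eps)$. With $e=(1/K,\dots,1/K)$, write
\[
(1+\eps\cN)\bZ=\big[\bZ+\eps\cN(\bZ-e)\big]+\eps\cN e .
\]
The vector $\cN(\bZ-e)$ lies in $H$ and is centered given $\bZ$. By Lemma \ref{lem:avg}, the bracket is within $o(\eps)$ of $\bZ$ in $W_p$. The last term has $L^p$ norm $\eps\|\cN\|_p/\sqrt K$, as required.

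\smallskip
(iv) Merge the other bidders and drop the index $k$. Now $f$ is the $\Beta(a,b)$ density, $f_m$ is the density of $(Y_m+U_0)/m$, and $v(x)=(Nx-a)/2$. We take $Z$ independent of $N_t$.

\emph{Step 1: removing the lattice.} Let $\psi(z)=\frac12-z+\lfloor z\rfloor$, which has period $1$ and average $0$. For almost every $z$,
\[
\pr(Y_m\le z)-\pr(Y_m+U_0\le z)=m^{-1}f_m(z/m)\,\psi(z).
\]
With $M_t=N_t/R_t$, it follows that
\[
\tau\,d_W\big(R_t\pi_t,\ R_t(\pi_t+U_0/N_t)\big)=\int\Big|\ex\Big[\frac\tau{N_t}f_{N_t}(x/R_t)\,\psi(M_tx)\Big]\Big|\,dx .
\]
The random variable $\|\frac\tau{N_t}f_{N_t}(\cdot/R_t)-f\|_{L^1}$ tends to $0$ in probability. It is at most $1+R_t\tau/N_t$, which is bounded in $L^2$, so its mean tends to $0$ too. The integral is therefore $\int f(x)|\ex\psi(M_tx)|\,dx+o(1)$. This is $o(1)$ by Lemma \ref{lem:mesh}, whose hypothesis holds for $M_t=\tau(N_t/\tau)^{1+\al}$ by the delta method.

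Proposition \ref{prop:corr} with $\al=0$ says that $\eps_m:=m\,d_W((Y_m+U_0)/m,Z^{(m)})\to0$. Conditioning on $N_t$, we get
\[
d_W\big(R_t(\pi_t+U_0/N_t),\ R_tZ^{(\tau)}\big)\le\ex\Big[R_t\Big(\frac{\eps_{N_t}}{N_t}+N\Big|\frac1{N_t}-\frac1\tau\Big|\Big)\Big]=o(1/\tau).
\]
It remains to find the limit of $\tau\,d_W(R_tZ^{(\tau)},Z)$.

\emph{Step 2: an expansion uniform over test functions.} By duality, $d_W(R_tZ^{(\tau)},Z)$ is the supremum of $\ex g(R_tZ^{(\tau)})-\ex g(Z)$ over $g\in C^2(\mathbb R)$ with $|g'|\le1$. Let $q$ be integrable, let $L$ be an increasing affine map, and let $q_L$ be the density of the image of $q(x)\,dx$ under $L$. Then for all such $g$,
\begin{equation}\label{eq:affine}
\Big|\int q(x)\big(g'(Lx)-g'(x)\big)dx\Big|\le\|q_L-q\|_{L^1}.
\end{equation}
The right side is at most $2\|q\|_{L^1}$, and it tends to $0$ as $L$ tends to the identity. Hence, uniformly in $g$,
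\begin{align}
\tau\big[\ex g(R_tZ^{(\tau)})-\ex g(R_tZ)\big]
&=-\ex\Big[R_t\int_0^1\!\!\int_0^1v(x)f(x)\,g'\big(R_t(x-wv(x)/\tau)\big)\,dx\,dw\Big]\notag\\
&=-\int_0^1vfg'\,dx+o(1).\label{eq:drift}
\end{align}

Next let $\Phi(\rho)=\ex g(\rho Z)$ for $\rho>0$, so that $|\Phi'|\le1$. On $[0,1]$ the density $f$ is a polynomial, and $f(1)=a1_{\{b=1\}}$. Integration by parts gives
\begin{equation}\label{eq:Phi}
\Phi''(\rho)=\frac1\rho\Big[f(1)g'(\rho)-\int_0^1(x^2f(x))'\,g'(\rho x)\,dx\Big].
\end{equation}
With $\rho_w=1+w(R_t-1)$, Taylor's formula reads
\[
\ex g(R_tZ)-\ex g(Z)=\Phi'(1)\,\ex(R_t-1)+\ex\Big[(R_t-1)^2\int_0^1(1-w)\Phi''(\rho_w)\,dw\Big].
\]
By Corollary \ref{cor:vol}, $\ex(R_t-1)=o(1/\tau)$ and $\tau\ex(R_t-1)^2\to\kappa^2$. Also $1/\rho_w\le1+1/R_t$, and $\tau(R_t-1)^2(1+1/R_t)$ is uniformly integrable. We may thus apply \eqref{eq:affine} to the integral in \eqref{eq:Phi}. Adding \eqref{eq:drift}, we obtain, uniformly in $g$,
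\begin{equation}\label{eq:expand}
\tau\big[\ex g(R_tZ^{(\tau)})-\ex g(Z)\big]=-\int_0^1q_*g'\,dx+f(1)\,\ell_t(g)+o(1),
\end{equation}
where
\[
q_*=vf+\frac{\kappa^2}2(x^2f)',\qquad
\ell_t(g)=\tau\,\ex\Big[(R_t-1)^2\int_0^1(1-w)\frac{g'(\rho_w)}{\rho_w}\,dw\Big].
\]

\emph{Step 3: optimizing.} We have $\sup_g|\ell_t(g)|\le\kappa^2/2+o(1)$. So by \eqref{eq:expand}, the upper limit of $\tau\,d_W(R_tZ^{(\tau)},Z)$ is at most
\[
\int_0^1|q_*|\,dx+\frac{\kappa^2}2f(1).
\]
For fixed $g$ we have $\ell_t(g)\to\kappa^2g'(1)/2$. Choosing $g$ with $g'(1)=1$ and with $g'$ close to $-\operatorname{sign}q_*$ in $L^1[0,1]$, we see that the lower limit is at least the same number. This number is the right side of \eqref{eq:main5}, because $(x^2f)'=f(x)\,x(a+1-Nx)/(1-x)$. It is finite since $q_*$ is a polynomial, and positive since $q_*/f\to-a/2$ as $x\downarrow0$.
\end{proof}

We add three comments. First, in \eqref{eq:main1}--\eqref{eq:main5} one may replace $\tau$ by $((1+\al)t)^{1/(1+\al)}$, the normalization in \eqref{eq:TY}. The ratio of the two is $1+\cO(1/t)$, which is $1+o(1/\tau)$ when $\al>0$.

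Second, although $\pol$ is a time change of the urn, its constant is not that of the urn. Take two bidders with one stake each. Then $\tau\,d_W(\pi_{1,t},Z_1)$ tends to $1/3$ for $\al=0$, and to $1/4$ for every $\al>0$. The difference arises because the urn shares lie on a single lattice, while for $\al>0$ the law of the shares is a mixture over about $\sqrt\tau$ lattices with different meshes.

Third, parts (iii) and (iv) have different rates. All voting powers carry the common factor $R_t$, which fluctuates on the scale $\tau^{-1/2}$. Their sum reveals this factor exactly. In the law of a single voting power it acts as a nearly centered noise, and only its variance, of order $\tau^{-1}$, is felt.

\section{Uniform Bounds, with Applications to Large Systems}\label{sc3}

Theorem \ref{thm:main} keeps the initial stakes fixed. A cryptocurrency usually starts with a large volume and many bidders. In \S\ref{sc31} we show that the constant in \eqref{eq:main1} gives the right order at every time and for every initial allocation. In \S\ref{sc32} we apply this to small bidders.

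\subsection{Two-sided bounds at all times}\label{sc31}

Put $\sigma_k^2=n_{k,0}(N-n_{k,0})/N$, so that $\sum_k\sigma_k^2=N(1-|\bpi_0|^2)$.

\begin{theorem}[Uniform rate for the shares]\label{thm:unif}
There is an absolute constant $c>0$, and for each $p\in[1,\infty)$ there is a constant $C_p$ depending only on $p$, such that for all $\al\ge0$, $t\ge0$, $K\ge2$ and $\bn_0\in\mathbb N_+^K$,
\begin{equation}\label{eq:unif1}
c\,\sigma_k\le\tau\,W_p(\pi_{k,t},Z_k)\le C_p\,\sigma_k\qquad\text{for every }k,
\end{equation}
and
\begin{equation}\label{eq:unif2}
c\sqrt{N(1-|\bpi_0|^2)}\le\tau\,W_p(\bpi_t,\bZ)\le C_p\sqrt{N(1-|\bpi_0|^2)} .
\end{equation}
\end{theorem}

\begin{proof}
Note that $\frac23\sigma_k^2\le N^2\var(Z_k)\le\sigma_k^2$ and $\min(a,b)\le2\sigma_k^2$.

For the upper bounds we may assume $p\ge2$. Use the coupling \eqref{eq:couple}, condition on $N_t$, and write
\[
\Delta_k=S(Z_k-\pi_{k,0})-\big((Au)_k-S\pi_{k,0}\big).
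\]
A real random variable $X$ with a log-concave density satisfies $\|X\|_p\le C_p\|X\|_2$ \citep{Bor74}. The density of $Z_k$ is log-concave since $a,b\ge1$. As $S\le N$, the first term has conditional $L^p$ norm at most $C_p\sigma_k$.

Given $N_t$, the vector $u$ is exchangeable, because $J$ is uniform and $V$ is exchangeable and independent of $J$. Condition also on the unordered values of $u$. Then $(Au)_k$ is the sum of a sample of size $a$, drawn without replacement from $N$ numbers in $[0,1]$, and its mean is $S\pi_{k,0}$. By \citet{Hoe63}, such a sum deviates from its mean by more than $x$ with probability at most $2e^{-2x^2/a}$. Passing to the complementary sample, we may replace $a$ by $\min(a,b)$ in this bound. So the second term also has conditional $L^p$ norm at most $C_p\sigma_k$.

Corollary \ref{cor:vol} (i) now gives $\|Z_k-\pi_{k,t}\|_p\le C_p\sigma_k/\tau$ for all $k$, in one coupling. This is the upper bound in \eqref{eq:unif1}. Minkowski's inequality gives $\|\bZ-\bpi_t\|_p^2\le\sum_k\|Z_k-\pi_{k,t}\|_p^2$, and hence the upper bound in \eqref{eq:unif2}.

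For the lower bounds we may assume $p=1$. By \eqref{eq:urn}, $\var(\pi_{k,t})=(1-N\ex N_t^{-1})\var(Z_k)$. The distance $W_2$ is at least the difference of the standard deviations, and $\ex N_t^{-1}\ge1/\ex N_t\ge c/\tau$. Therefore
\[
W_2(\pi_{k,t},Z_k)\ge\tfrac12N\,\ex (N_t^{-1})\sqrt{\var(Z_k)}\ge c\,\sigma_k/\tau .
\]
H\"older's inequality in the monotone coupling gives $W_2^3\le W_1W_4^2$. With the upper bound for $p=4$, this yields $W_1(\pi_{k,t},Z_k)\ge c\sigma_k/\tau$. Finally, in any coupling of the two vectors, Jensen's inequality gives $(\ex|\bZ-\bpi_t|)^2\ge\sum_k(\ex|Z_k-\pi_{k,t}|)^2$. This proves the lower bound in \eqref{eq:unif2}.
\end{proof}

Up to constants, then, the distance to the limit depends on the initial allocation only through $N$ and the concentration index $\sum_k\pi_{k,0}^2$. Comparing time $t$ with time $0$, we see that the distance has shrunk by a factor of order $N/\tau$, whatever the allocation. For fixed $\al$, the law of the shares thus relaxes on the time scale $N^{1+\al}$.

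\subsection{Small bidders}\label{sc32}

Let $\gamma(a)$ denote a Gamma variable with shape $a$ and scale $1$.

\begin{proposition}[Sharp Gamma approximation]\label{prop:small}
Fix $n_{k,0}=a$. For all $N>a$, $\al\ge0$ and $t\ge0$,
\[
d_W\Big(\frac{\pi_{k,t}}{\pi_{k,0}},\ \frac{\gamma(a)}a\Big)\asymp\frac N\tau+\frac1N ,
\]
with constants that depend only on $a$.
\end{proposition}

\begin{proof}
The distance equals $d/a$, where $d=d_W(N\pi_{k,t},\gamma(a))$. Since $\frac12\le\sigma_k^2\le a$, Theorem \ref{thm:unif} gives $d_W(N\pi_{k,t},NZ_k)\asymp N/\tau$. We will show that
\begin{equation}\label{eq:two}
d_W(NZ_k,\gamma(a))\le C/N\qquad\text{and}\qquad d\ge c/N .
\end{equation}
The triangle inequality then gives both $d\le C(N/\tau+1/N)$ and $cN/\tau\le d+C/N\le C'd$, which proves the proposition.

Let $R=\gamma(N)/N$ be independent of $Z_k$. Then $NRZ_k$ has the law of $\gamma(a)$, $\ex R=1$ and $\var(R)=1/N$. Let $f$ be the density of $Z_k$. Since $x^2f(x)$ is unimodal, \eqref{eq:Phi} gives $|\Phi''(\rho)|\le2\rho^{-1}\max_x x^2f(x)$. Now $h(1)=h'(1)=0$, $h''(\rho)=1/\rho$ and $h(\rho)\le(\rho-1)^2$. So Taylor's formula yields
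\[
d_W(NZ_k,NRZ_k)\le2N\,\ex h(R)\,\max_xx^2f(x)\le2\max_xx^2f(x).
\]
As $x^2f(x)\le N^ax^{a+1}(1-x)^{N-a-1}\le C/N$, the first bound in \eqref{eq:two} follows.

For the second, test against $e^{-x}$, which is convex and $1$-Lipschitz on $[0,\infty)$. The martingale property of the shares gives $\ex e^{-N\pi_{k,t}}\le\ex e^{-NZ_k}$, while $\ex e^{-\gamma(a)}=\ex(1+Z_k)^{-N}$. Since $x-\log(1+x)\ge x^2/4$ on $[0,1]$,
\[
d\ge\ex\big[(1+Z_k)^{-N}-e^{-NZ_k}\big]\ge\frac1{4N}\,\ex\big[(NZ_k)^2e^{-NZ_k}\big].
\]
The last expectation is positive for each $N$, and it tends to $\ex[\gamma(a)^2e^{-\gamma(a)}]>0$. Hence $d\ge c/N$.
\end{proof}

Neither term in the bound $N^3t^{-1/(1+\al)}+N^{-1/2}$ of \citet[Proposition 7]{TY25} is therefore tight. For fixed $\al$ and $N\to\infty$, the error tends to zero if and only if $t/N^{1+\al}\to\infty$. Accuracy $N^{-1/2}$ is reached at times of order $N^{3(1+\al)/2}$, where their bound requires $N^{7(1+\al)/2}$. The best possible accuracy, of order $1/N$, is reached at times of order $N^{2(1+\al)}$. For one bidder and $p=1$, the explicit constants of \citet{MPS16} offer another route to the upper bound in \eqref{eq:unif1}.

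\section{Conclusions}\label{sc4}

We have replaced the bounds and weak limits known for the $\pol$ rule by asymptotic equalities. For $\al>0$, the law of the shares is, up to an error $o(1/\tau)$, the Dirichlet limit contracted toward the initial shares by the factor $1-N/(2\tau)$. For $\al=0$ there is a further contribution from the lattice. The voting powers converge at different rates singly and jointly. The order of the distance for the shares is now known uniformly in all parameters, and the large-deviation probabilities of the volume are known up to a factor $1+o(1)$.

Some cases are not covered. For $\al=0$ and $K\ge3$ we have the joint constant only for $p=2$, because the identity \eqref{eq:pyth} is special to that exponent. We do not determine the constants for $p=\infty$. Our coupling also uses whole initial stakes. We expect Theorem \ref{thm:main} (i) and (ii) to remain true for fractional stakes, whereas part (iv) should change when $b<1$, since the expectation in \eqref{eq:main5} is then infinite.

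\section{Appendix}

\subsection{Centered perturbations}

For a fixed absolutely continuous law and $p=2$, it is known that a centered random velocity causes no first-order displacement; see \citet{Gig11}, and \citet{Aus25} for general laws. Lemma \ref{lem:avg} is a version in which the law may vary.

We use the following result \citep[Theorem 8.3.1]{AGS08}. Let $p>1$, and let $(\mu_w,\ 0\le w\le\eps)$ be a weakly continuous curve of laws with finite $p$th moments. Suppose that $\partial_w\mu_w+\operatorname{div}(\beta_w\mu_w)=0$ in the sense of distributions, for a Borel vector field $\beta$. Then
\begin{equation}\label{eq:BB}
W_p(\mu_0,\mu_\eps)\le\int_0^\eps\|\beta_w\|_{L^p(\mu_w)}\,dw .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
Since $W_p$ increases with $p$, we may assume $p>1$. Fix $\delta>0$. By the moment bounds, there is a Borel map $\phi:H\to H$ with finitely many values $c_1,\dots,c_L$ such that $\|\eta_t-\phi(\eta_t)\|_p\le\delta$ for all $t$, and $\|\eta-\phi(\eta)\|_p\le\delta$. Let $g_{t,l}$ be the density of the measure $\pr(\zeta_t\in\cdot\,,\ \phi(\eta_t)=c_l)$, and define $g_l$ in the same way from $(\zeta,\eta)$. Convergence in total variation gives $g_{t,l}\to g_l$ in $L^1$.

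The density of $\zeta_t+w\phi(\eta_t)$ is $\mu_w(x)=\sum_lg_{t,l}(x-wc_l)$. It solves the continuity equation with $\beta_w(x)\mu_w(x)=\sum_lc_l\,g_{t,l}(x-wc_l)$. Thus
\[
\|\beta_w\|^p_{L^p(\mu_w)}=\int\Psi\big((g_{t,l}(x-wc_l))_{l\le L}\big)\,dx,\qquad
\Psi(s)=\frac{|\sum_lc_ls_l|^p}{(\sum_ls_l)^{p-1}},\quad\Psi(0)=0 .
\]
The gradient of $\Psi$ is bounded on $[0,\infty)^L\setminus\{0\}$, so $\Psi$ is Lipschitz. Translation is continuous in $L^1$. Hence, uniformly in $w\in[0,\eps_t]$, the integral converges to
\[
\int\Psi(g_1(x),\dots,g_L(x))\,dx=\|\ex(\phi(\eta)\,|\,\zeta)\|_p^p=\|\ex(\phi(\eta)-\eta\,|\,\zeta)\|_p^p\le\delta^p .
\]
By \eqref{eq:BB} and the choice of $\phi$, $\limsup\eps_t^{-1}W_p(\zeta_t+\eps_t\eta_t,\zeta_t)\le2\delta$. Let $\delta\downarrow0$.
\end{proof}

\subsection{Averaging over a random mesh}

This is a second-moment argument with characters, as in Weyl's criterion.

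\begin{proof}[Proof of Lemma \ref{lem:mesh}]
We may assume $\bar\varphi=0$. Since $\pr(M_t<1)\to0$, we may also assume $M_t\ge1$. As $\varphi$ is bounded, it suffices to show that $\ex\varphi(M_t\,\cdot)\to0$ in $L^2(\mathcal B)$ for every ball $\mathcal B$.

For $M\ge1$, periodicity bounds the $L^2(\mathcal B)$ norm of $\varphi(M\,\cdot)$ by a constant times the $L^2$ norm of $\varphi$ on one cell. The constant depends only on $\mathcal B$ and the lattice. By Minkowski's inequality, the same bound holds for $\ex\varphi(M_t\,\cdot)$. Trigonometric polynomials are dense in $L^2$ of the cell, so it is enough to treat $\varphi(x)=e^{i\langle\omega,x\rangle}$ with $\omega\ne0$. If $M_t'$ is an independent copy of $M_t$, then
\[
\int_{\mathcal B}\big|\ex e^{iM_t\langle\omega,x\rangle}\big|^2dx=\ex\int_{\mathcal B}e^{i(M_t-M_t')\langle\omega,x\rangle}dx .
\]
The hypothesis implies that $|M_t-M'_t|\to\infty$ in probability. The right side thus tends to $0$, by the Riemann--Lebesgue lemma and bounded convergence.
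\end{proof}

\end{document}
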